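\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\K{{\mathbb{K}}}
\def\P{{\mathbb{P}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\C{{\mathcal{C}}}
\def\HH{{\mathcal{H}}}
\def\OO{{\mathcal{O}}}
\def\G{{\mathcal{G}}}
\def\I{{\mathcal{I}}}
\def\LL{{\mathcal{L}}}
\def\M{{\mathcal{M}}}
\def\N{{\mathcal{N}}}
\def\Q{{\mathcal{Q}}}
\def\V{{\mathcal{V}}}
\def\W{{\mathcal{W}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\adj}{adj}
\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

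\title{Free arrangements of hyperplanes at bounded distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two nested arrangements which differ by $k$ hyperplanes, one of them being free. We prove, in every dimension and over every field, that the freeness of the other is decided by the intersection lattice and the localizations of rank at most $k^2-k+2$. So Terao's conjecture for arrangements built by free steps of size at most $k$ reduces to bounded rank. For $k=4$, where free paths can fail to exist, we reduce it to rank three. We also give a sufficient condition for a free path which applies to every $k$.
\end{abstract}

\section{Introduction}
Let $\K$ be a field of any characteristic, $V=\K^\ell$ and $S=\K[x_1,\ldots,x_\ell]$ its coordinate ring. An \textbf{arrangement} $\A$ is a finite set of linear hyperplanes $H=\ker\alpha_H$ in $V$, and we write $Q(\A)$ for the product of the $\alpha_H$. Its \textbf{logarithmic derivation module} is
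$$
D(\A):=\{\theta\in\Der S\mid \theta(\alpha_H)\in S\alpha_H\ \mbox{for all } H\in\A\}.
$$
If $D(\A)\simeq\oplus_{i=1}^\ell S[-d_i]$, then $\A$ is called \textbf{free} with \textbf{exponents} $\exp(\A)=(d_1,\ldots,d_\ell)$. We denote by $L(\A)$ the \textbf{intersection lattice} and by $\chi(\A;t)$ the \textbf{characteristic polynomial}. For $X\in L(\A)$ and $\B\subset\A$, the \textbf{localization} is $\B_X:=\{H\in\B\mid X\subset H\}$. For $H\in\A$, the \textbf{restriction} is $\A^H:=\{H\cap H'\mid H'\in\A\setminus\{H\}\}$.

Terao's conjecture asserts that, over a fixed field, freeness depends only on $L(\A)$. Tsujie \cite{Ts} recently found a counterexample of rank three over $\mathbb{F}_{121}$. In characteristic zero the conjecture is open, and Anghel and Stan \cite{AS} have verified it for at most twenty lines. In arbitrary rank, a basic way to prove cases of it is to pass freeness from one arrangement to a nearby one. Abe \cite{A1,A2} proved that adding or deleting one hyperplane is combinatorial. To go further, Abe and Yamaguchi \cite{AY} studied \textbf{free paths} between free arrangements $\B\subset\A$, i.e., chains of free arrangements from $\B$ to $\A$ which grow by one hyperplane at a time. They proved that a free path exists if $|\A\setminus\B|=2$, or if $|\A\setminus\B|=\ell=3$, and that it need not exist if $|\A\setminus\B|=4$. Other results on several hyperplanes, such as the multiple addition and deletion theorems \cite{ABCHT,AT} and Chu's resolutions \cite{C}, concern special positions or two hyperplanes.

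So the question is what the lattice controls across a jump of arbitrary size, with no free path available. We use the following terms.

\begin{define}
A \textbf{pair of distance $k$} consists of arrangements $\B\subset\A$ with $|\A\setminus\B|=k\ge1$. Two pairs $\B\subset\A$ and $\B'\subset\A'$, possibly over different fields, are \textbf{isomorphic} if some isomorphism $L(\A)\simeq L(\A')$ sends $\B$ to $\B'$. A pair is \textbf{numerically free} if for all $X\in L(\A)$ we can write
$$
\chi(\B_X;t)=\prod_{i=1}^\ell(t-d_i),\qquad \chi(\A_X;t)=\prod_{i=1}^\ell(t-e_i)
$$
with integers $d_i\le e_i$.
\end{define}

Numerical freeness depends only on the isomorphism class of the pair. Our main result is the following local-to-global principle.

\begin{theorem}\label{main}
Let $\B\subset\A$ be a pair of distance $k$, and assume that one of $\A$ and $\B$ is free. Then both are free if and only if
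\begin{itemize}
\item[(1)] $\A_X$ and $\B_X$ are free for all $X\in L(\A)$ with $\codim X\le k^2-k+2$, and
\item[(2)] the pair is numerically free.
\end{itemize}
\end{theorem}

The bound in (1) does not involve $\ell$, $|\A|$ or $\K$. For $k=1$ condition (1) is automatic, and we recover that addition and deletion are combinatorial. Up to distance four, rank three is all that matters.

\begin{theorem}\label{four}
Let $\B\subset\A$ and $\B'\subset\A'$ be isomorphic pairs of distance $k\le4$. Assume that $\A$ and $\B$ are free, and that one of $\A'$ and $\B'$ is free. If $k=4$, assume also that $\A'_X$ and $\B'_X$ are free for every $X\in L(\A')$ of codimension three which lies in all four hyperplanes of $\A'\setminus\B'$. Then $\A'$ and $\B'$ are both free.
\end{theorem}

In particular, adding four linearly independent hyperplanes to a free arrangement, or deleting them, is combinatorial. The assumption in rank three cannot be dropped, see Example \ref{ziegler}. When no three of the four lines are concurrent, Proposition \ref{rank3} computes the obstruction there.

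Call $\A$ \textbf{$k$-step free} if there is a chain $\emptyset=\A_0\subset\cdots\subset\A_m=\A$ of free arrangements with $|\A_i\setminus\A_{i-1}|\le k$. Every free arrangement is $k$-step free for some $k$, and the $1$-step free ones are the additionally free arrangements of \cite{A2}.

\begin{cor}\label{terao}
If Terao's conjecture over $\K$ holds in rank at most $k^2-k+2$, then it holds for all $k$-step free arrangements over $\K$, of any rank. For $k=4$ it is enough that it holds in rank three.
\end{cor}

Our method also applies to the free path problem itself. The \textbf{interaction graph} $\Gamma$ of a pair has vertex set $\A\setminus\B$, and $H,H'$ are adjacent when $H\cap H'$ lies in a third hyperplane of $\A$.

\begin{theorem}\label{path}
Let $\B\subset\A$ be free arrangements with no free path between them. Then $\Gamma$ contains a cycle. If $\ell=3$, then $\Gamma$ has a subgraph with $m\ge4$ vertices and minimum degree at least $m/2+1$.
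\end{theorem}

So a free path exists whenever $\Gamma$ is a forest, and for $\ell=3$ whenever $\Gamma$ is triangle-free. Both existence theorems of \cite{AY} are special cases of Theorem \ref{path}. We do not settle Terao's conjecture in characteristic zero, and we do not know the smallest rank which suffices in Corollary \ref{terao} for $k\ge5$.

All the proofs study the single module $D(\B)/D(\A)$. For a free pair it is given by a matrix factorization in the sense of Eisenbud \cite{E}. In general we trap its sheaf between two sums of line bundles on hyperplanes, whose quotient has degree at most $k^2-k$. In large dimension this forces its intermediate cohomology to vanish, much as in the Babylonian tower theorems for vector bundles (see \cite{CT}).

This article is arranged as follows. In \S2 we collect known results and three auxiliary propositions. In \S3 we prove the theorems above, and end with examples and an application.

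\section{Preliminaries}

We refer to \cite{OT} for arrangements and to \cite{OSS} for vector bundles. Freeness and $L(\A)$ are unchanged by field extension, so in the proofs all fields are algebraically closed. Put $n:=\ell-1$, $\P^n=\P(V)$ and $H^i_*(\mathcal F):=\oplus_jH^i(\mathcal F(j))$.

The module $D(\A)$ is reflexive, and arrangements of rank at most two are free. Regarding $\B_X$ as an arrangement in $V/X$ does not affect its freeness, and it only removes $\dim X$ zeros from the roots of its characteristic polynomial. We call $\A$ \textbf{locally free} if $\A_X$ is free for all $X\ne0$, or equivalently if $D(\A)$ defines a vector bundle on $\P^n$. For $H_0\in\A$ we have
$$
D(\A)=S\theta_E\oplus D_{H_0}(\A),\qquad D_{H_0}(\A):=\{\theta\in D(\A)\mid\theta(\alpha_{H_0})=0\},
$$
where $\theta_E$ is the Euler derivation.

\begin{theorem}[Saito, Terao; Theorems 4.19, 4.37 and 4.137, \cite{OT}]\label{basic}
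Let $\A$ be free with exponents $(d_1,\ldots,d_\ell)$. Then the coefficient matrix of a basis for $D(\A)$ has determinant $Q(\A)$ up to a non-zero scalar, every localization of $\A$ is free, and $\chi(\A;t)=\prod_i(t-d_i)$.
\end{theorem}

For $H\notin\C$ let $\alpha_X\in S/\alpha_H$ be a linear form defining $X\in(\C\cup\{H\})^H$ in $H$, and put
$$
B_{\C,H}:=\prod_X\alpha_X^{|\C_X|-1},\qquad \beta(\C,H):=\deg B_{\C,H}=|\C|-|(\C\cup\{H\})^H|.
$$
For distinct $H,H'\notin\C$ the definition gives
\begin{equation}\label{beta}
\beta(\C\cup\{H'\},H)-\beta(\C,H)=
\begin{cases}1&\mbox{if some member of $\C$ contains } H\cap H',\\0&\mbox{otherwise.}\end{cases}
\end{equation}

\begin{theorem}[Terao; Proposition 4.41, \cite{OT}]\label{B}
The map $\theta\mapsto\theta(\alpha_H)/B_{\C,H}$ induces an injection
$$
D(\C)/D(\C\cup\{H\})\longrightarrow(S/\alpha_H)[-\beta(\C,H)].
$$
\end{theorem}

The cokernel of this map is supported in codimension at least three in $V$. Indeed, off the hyperplanes of $\C$ a constant derivation maps to a unit. At the generic point of $X=H\cap K$ with $K\in\C$, so does $(Q(\C_X)/\alpha_K)\partial$, where $\partial$ is constant and $\partial\alpha_K=0\ne\partial\alpha_H$.

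For a finitely generated graded $S$-module $N$ put $h(N):=(1-t)^\ell\Hilb(N;t)$. If $\lambda_1,\ldots,\lambda_\ell\in\mathbb{C}$ are the roots of $\chi(\A;t)$, put $p(\A):=\sum_it^{\lambda_i}\in\mathbb{C}[[t-1]]$. Thus $h(D(\A))=p(\A)$ when $\A$ is free.

\begin{theorem}[Solomon--Terao, \cite{ST}; see \S4.6, \cite{OT}]\label{ST}
Let $\A$ be essential, and let $\mu$ be the M\"obius function of $L(\A)$. Then $\sum_{X\in L(\A)}\mu(X,0)\,h(D(\A_X))$ is divisible by $(1-t)^\ell$.
\end{theorem}

The next statement is a form of the Chern class formula of Musta\c{t}\u{a} and Schenck \cite{MS}. We include a proof which works in every characteristic.

\begin{prop}\label{hilb}
If $\A$ is locally free, then $h(D(\A))\equiv p(\A)$ modulo $(1-t)^\ell$.
\end{prop}

\noindent\textbf{Proof}.
If $\A$ is not essential, then it is free. Otherwise, by Theorem \ref{ST} it suffices to show that $\sum_X\mu(X,0)p(\A_X)\equiv0$, since the terms with $X\ne0$ in the two sums agree. The coefficient of $(t-1)^j$ in $p(\A_X)$ is a fixed symmetric polynomial of degree at most $j$ in the roots of $\chi(\A_X;t)$. The $r$-th elementary symmetric function of these roots is the sum of $|\mu(V,Y)|$ over the $Y\supset X$ of codimension $r$. So, as a function of $X$, the coefficient is a linear combination of indicator functions of sets $\{X\mid X\subset Y\}$ with $\codim Y\le j$. If $j<\ell$, then $Y\ne0$, and $\sum_{X\subset Y}\mu(X,0)=0$. \owari

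\begin{theorem}[Horrocks; \S I.2.3, \cite{OSS}]\label{horrocks}
A vector bundle $\V$ on $\P^m$, $m\ge2$, is a sum of line bundles if and only if $H^i_*(\V)=0$ for $0<i<m$, and also if and only if its restriction to some plane is a sum of line bundles.
\end{theorem}

The following elementary fact is in the spirit of results of Tango \cite{Ta} and Faltings \cite{F}, and we do not claim it as new.

\begin{prop}\label{bezout}
Let $0\to\mathcal K\to\G\to\Q\to0$ be an exact sequence of vector bundles on $\P^m$, where $\G$ is a sum of at most $m$ line bundles. Then the sequence splits.
\end{prop}

\noindent\textbf{Proof}.
We use induction on $\rank\G$. Write $\G=\OO(g)\oplus\G'$. Let $Z$ and $Z'$ be the zero loci of the induced maps $\OO(g)\to\Q$ and $\mathcal K\to\OO(g)$. At a point of $Z$ the fiber of $\mathcal K$ contains that of $\OO(g)$, so $Z\cap Z'=\emptyset$. If both were non-empty, then their codimensions would be at most $\rank\Q$ and $\rank\mathcal K$, so they would meet. Hence one of them is empty. If $Z=\emptyset$, then $\mathcal K$ projects isomorphically onto a subbundle of $\G'$, and induction gives a retraction $\G\to\G'\to\mathcal K$. If $Z'=\emptyset$, then $\G'\to\Q$ is surjective, and induction gives a section of it. \owari
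\medskip

The last preparation extends the step in \cite{A2} where generators of low degree are split off.

\begin{prop}\label{onto}
Let $F$ be a graded free $S$-module of rank $n$, let $N$ be a finitely generated graded torsion module of projective dimension one, and let $\varphi:F\to N$ be a graded map with cokernel of finite length. If all coefficients of $h(F)-h(N)$ are non-negative, then $\varphi$ is surjective and $\ker\varphi$ is free.
\end{prop}

\noindent\textbf{Proof}.
Take a free resolution $0\to P_1\to P_0\to N\to0$. The cokernel of $\varphi$ is that of a map $F\oplus P_1\to P_0$. Cancelling unit entries, we obtain a presentation $U\to P$ of it with no unit entries, such that $\rank U=\rank P+n$ and $h(U)-h(P)=h(F)-h(N)$.

Suppose that $r:=\rank P>0$, and let $d$ be the least degree of a generator of $P$. By non-negativity $U$ has a basis element of degree $d$, and it must map to zero. So the cokernel is non-zero and is presented by an $r\times(r+n-1)$ matrix. By Macaulay's bound (Theorem 13.10, \cite{M}) its support has codimension at most $n<\ell$, a contradiction. Hence $\varphi$ is surjective. Its kernel is free because $N$ has projective dimension one. \owari

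\section{Main theorems}

For a pair $\B\subset\A$ of distance $k$ put $\HH:=\A\setminus\B$ and
$$
M:=D(\B)/D(\A),\qquad \M:=\widetilde M,\qquad \overline M:=H^0_*(\M).
$$
For $H\in\HH$ put
$$
v_H:=\beta(\B,H),\qquad u_H:=\beta(\A\setminus\{H\},H),\qquad \delta_H:=u_H-v_H.
$$
By (\ref{beta}),
\begin{equation}\label{delta}
0\le\delta_H\le\deg_\Gamma(H)\le k-1.
\end{equation}
Theorem \ref{B} embeds $M$ in $\oplus_{H\in\HH}(S/\alpha_H)[-v_H]$, and this is an isomorphism at the generic point of each $H$. So for $\ell\ge3$ the module $\overline M$ is finitely generated and contains $M$ with finite colength. If $\A$ and $\B$ are locally free, then $\M$ is a Cohen--Macaulay sheaf of pure dimension $n-1$.

\begin{prop}\label{acm}
Let $\A$ and $\B$ be locally free, and put $\delta:=\sum_{H\in\HH}\delta_H$. If $\ell\ge\delta+3$, then $H^i_*(\M)=0$ for $0<i<n-1$.
\end{prop}

\noindent\textbf{Proof}.
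Put $\G_+:=\oplus_H\OO_H(-v_H)$ and $\Q:=\G_+/\M$. Then $\Q$ has dimension at most $n-2$, and depth at least $n-2$ at each closed point of its support. So it is zero or Cohen--Macaulay of pure dimension $n-2$.

The quotient $c_H:=B_{\A\setminus\{H\},H}/B_{\B,H}$ is a form of degree $\delta_H$ on $H$. It defines a subsheaf $\G_-:=\oplus_Hc_H\OO_H(-u_H)$ of $\G_+$. By Theorem \ref{B}, the submodule $D(\A\setminus\{H\})/D(\A)$ of $M$ agrees with the $H$-th summand of $\G_-$ outside codimension three. Since $\Q$ is pure, the map $\G_-\to\Q$ vanishes. Hence $\Q$ is a quotient of
$$
\G:=\G_+/\G_-=\bigoplus_H\OO_{Z_H}(-v_H),\qquad Z_H:=\{\alpha_H=c_H=0\}.
$$
If $\delta=0$, then $\M=\G_+$ and we are done. Otherwise $n\ge3$. Let $\pi$ be the projection to $\P^{n-2}$ from a line which misses all $Z_H$. Then $\pi_*\Q$ is a vector bundle, and
$$
\pi_*\G=\bigoplus_H\bigoplus_{j=0}^{\delta_H-1}\OO(-v_H-j)
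$$
has rank $\delta\le n-2$. By Proposition \ref{bezout} the surjection $\pi_*\G\to\pi_*\Q$ splits. Therefore $H^i_*(\Q)=0$ for $0<i<n-2$, and $H^0_*(\G)\to H^0_*(\Q)$ is surjective. Also $H^0_*(\G_+)\to H^0_*(\G)$ is surjective because $H^1_*(\G_-)=0$. The cohomology sequence of $0\to\M\to\G_+\to\Q\to0$ now gives the assertion. \owari

\begin{prop}\label{crit}
Let $\ell\ge3$ and $\B\ne\emptyset$. Assume that $\A$ and $\B$ are locally free, that one of them is free, and that their characteristic polynomials have only integer roots. If $H^i_*(\M)=0$ for $0<i<n-1$ and $h(\overline M)=p(\B)-p(\A)$, then both are free.
\end{prop}

\noindent\textbf{Proof}.
The vanishing says that $\overline M$ has depth $n$, so it has projective dimension one. Choose $H_0\in\B$ and put $F_\B:=D_{H_0}(\B)$ and $F_\A:=D_{H_0}(\A)$. These modules have rank $n$, and $M=F_\B/F_\A$. Note that $1$ is a root of both characteristic polynomials.

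If $\B$ is free, then $h(F_\B)-h(\overline M)=p(\A)-t$ has non-negative coefficients. By Proposition \ref{onto}, the kernel $F_\A$ of $F_\B\to\overline M$ is free.

If $\A$ is free, put $N:=\Ext^1_S(M,S)=\Ext^1_S(\overline M,S)$. It has projective dimension one, and $h(N)(t)=-h(\overline M)(t^{-1})$. In the exact sequence
$$
0\to F_\B^*\to F_\A^*\to N\to\Ext^1_S(F_\B,S)
$$
the last term has finite length, and $h(F_\A^*)-h(N)=p(\B)(t^{-1})-t^{-1}$. By Proposition \ref{onto}, $F_\B^*$ is free. Hence so is the reflexive module $F_\B$. \owari
\medskip

\noindent\textbf{Proof of Theorem \ref{main}}.
Let both be free. Then (1) holds by Theorem \ref{basic}. Since $D(\A_X)\subset D(\B_X)$ are graded free modules of the same rank, their increasingly ordered exponents are comparable term by term. This gives (2).

Conversely, assume (1) and (2). We show by induction on $\codim X$ that $\A_X$ and $\B_X$ are free. One of them is free by Theorem \ref{basic}, so we may assume $\A_X\ne\B_X$. Pass to $V/X$, which does not increase the distance. By (1) and the induction hypothesis we are reduced to the case where $\A$ is essential, both arrangements are locally free, and $\ell\ge k^2-k+3$. Then $\ell\ge k+2$, so $\B\ne\emptyset$.

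By (\ref{delta}), Proposition \ref{acm} applies, and $\overline M$ is a Cohen--Macaulay module of dimension $n$ and multiplicity $k$. So it is free of rank $k$ over the subring generated by $n$ general linear forms. Hence there are integers $s_j$ with
$$
h(\overline M)=(1-t)\sum_{j=1}^kt^{s_j}.
$$
On the other hand, by (2) and $\sum_i(e_i-d_i)=k$, there are integers $r_j$ with
$$
p(\B)-p(\A)=\sum_i(t^{d_i}-t^{e_i})=(1-t)\sum_{j=1}^kt^{r_j}.
$$
Since $\overline M/M$ has finite length, Proposition \ref{hilb} shows that these two expressions are congruent modulo $(1-t)^\ell$. So the $s_j$ and the $r_j$ have the same power sums up to order $\ell-2\ge k$. By Newton's identities the two multisets coincide. Thus $h(\overline M)=p(\B)-p(\A)$, and Proposition \ref{crit} completes the proof. \owari
\medskip

Next let $\A$ and $\B$ be both free. Then $M$ has a minimal free resolution
$$
0\to\bigoplus_{j=1}^\nu S[-b_j]\stackrel{\Phi}{\longrightarrow}\bigoplus_{i=1}^\nu S[-a_i]\to M\to0,
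$$
where $a_1\le\cdots\le a_\nu$ and $b_1\le\cdots\le b_\nu$. By Theorem \ref{basic} we may assume that $\det\Phi=Q(\HH)$, so $\sum_j(b_j-a_j)=k$. We call the pair a \textbf{gap} if $k\ge2$ and no free arrangement lies strictly between $\B$ and $\A$. For a gap we have $\B\ne\emptyset$, so $M=D_{H_0}(\B)/D_{H_0}(\A)$ and $\nu\le\ell-1$.

\begin{prop}\label{gap}
Let $\B\subset\A$ be a gap. Then $\nu\ge2$, and the following hold.
\begin{itemize}
\item[(1)] $v_H\le a_{\nu-1}-1$, $u_H\ge b_2$ and $\delta_H\ge2$ for all $H\in\HH$.
\item[(2)] $b_j>a_{j+1}$ for $1\le j<\nu$, and $b_\nu>a_\nu$.
\end{itemize}
\end{prop}

\noindent\textbf{Proof}.
(1) Put $R:=S/\alpha_H$. The map $M\to R[-v_H]$ is given by a row vector $f=(f_i)$ over $R$ with $\deg f_i=a_i-v_H$ and $f\Phi=0$. The $f_i$ have no common factor, by the remark after Theorem \ref{B}. If some $f_i$ were a unit, then $D(\B)\to R[-v_H]$ would be surjective, and its kernel $D(\B\cup\{H\})$ would be free. So every non-zero $f_i$ has positive degree, and there are at least two of them. Thus $\nu\ge2$ and $v_H<a_{\nu-1}$.

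Dually, put $\C:=\A\setminus\{H\}$. Theorem \ref{B} and the same remark give $\Ext^1_S(D(\C)/D(\A),S)\simeq R[u_H+1]$. So there is an exact sequence
$$
0\to D(\C)^*\to D(\A)^*\to R[u_H+1]\to\Ext^1_S(D(\C),S),
$$
whose last term is supported in codimension at least three. The middle map kills $D(\B)^*$. So it is given by a column vector $g=(g_j)$ over $R$, without common factor, with $\deg g_j=u_H+1-b_j$ and $\Phi g=0$. No $g_j$ is a unit, since otherwise $D(\C)^*$, and hence $\C$, would be free. As before we get $u_H\ge b_2$.

Let $\partial$ be a constant derivation with $\partial\alpha_H=1$. Since $\det\Phi$ is reduced,
$$
\mathrm{tr}(\adj\Phi\cdot\partial\Phi)=\partial\det\Phi\ne0\quad\mbox{in } R.
$$
So $\Phi$ has rank $\nu-1$ over the fraction field of $R$, and there $\adj\Phi$ is a multiple of $gf$. Hence $f(\partial\Phi)g\ne0$. This form has degree $u_H-v_H$, and each of its non-zero terms has degree at least two.

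(2) The last row of $\Phi$ is non-zero, so $b_\nu>a_\nu$. If $b_j\le a_{j+1}$, then by minimality the first $j$ columns of $\Phi$ vanish below the $j$-th row. Let $\Phi_2$ be the lower right square block. Up to a scalar, $\det\Phi_2=Q(T)$ for some $\emptyset\ne T\subsetneq\HH$. The kernel of the surjection $D(\B)\to M\to\mathrm{coker}\,\Phi_2$ is free, and it agrees with the reflexive module $D(\B\cup T)$ at all primes of height one. So $\B\cup T$ is free, a contradiction. \owari
\medskip

\noindent\textbf{Proof of Theorem \ref{path}}.
A maximal chain of free arrangements from $\B$ to $\A$ contains a gap, say of distance $m$. Its interaction graph is a subgraph of $\Gamma$. By (\ref{delta}) and Proposition \ref{gap} this subgraph has minimum degree at least two, so it contains a cycle. If $\ell=3$, then $\nu=2$, so $m\le2(b_2-a_1)$ and
\begin{equation}\label{nu2}
m-1\ge\delta_H\ge b_2-a_1+1\ge m/2+1.
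\end{equation}
In particular $m\ge4$. \owari
\medskip

For Theorem \ref{four} we need a splitting criterion which works in small dimension. Let $Y\subset\P^n$ be a union of $k$ distinct hyperplanes. Let $\N$ be a Cohen--Macaulay sheaf on $Y$ of pure dimension $n-1$, of rank one on each component. Let $\pi:Y\to\P^{n-1}$ be the projection from a general point. Then $\V:=\pi_*\N$ is a vector bundle of rank $k$. Multiplication by the remaining coordinate is a map $\phi:\V\to\V(1)$, and the $\phi$-stable subsheaves of $\V$ are the direct images of the subsheaves of $\N$. The dual $\N^\vee:=\mathcal{E}xt^1(\N,\OO_{\P^n}(-1))$ satisfies $\pi_*\N^\vee=\V^*$.

Let $\LL$ be the restriction of $\N$ to a general plane $\Pi$. For a set $T$ of components of $Y$, let $\LL_T$ be the largest subsheaf of $\LL$ supported on $T$. For a sheaf $\mathcal F$ on $Y\cap\Pi$ put $\deg\mathcal F:=\chi(\mathcal F(-1))=\deg\pi_*\mathcal F$. If $T^c$ is the complement of $T$, then duality gives
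\begin{equation}\label{dual}
\deg(\LL^\vee)_T=\deg\LL_{T^c}-\deg\LL.
\end{equation}

\begin{prop}\label{split}
Let $n\ge3$ and $k\in\{3,4\}$. Let $s=(s_1,\ldots,s_k)$ be one of $(0,0,0)$, $(0,0,0,0)$, $(0,0,0,1)$, $(0,0,1,1)$, and let $n\ge4$ in the second case. Assume that
\begin{itemize}
\item[(a)] $\V$ has the Hilbert polynomial of $\oplus_j\OO(-s_j)$, and
\item[(b)] $\deg\LL_T<0$ for every non-empty proper set $T$ of components.
\end{itemize}
Then $\V\simeq\oplus_j\OO(-s_j)$.
\end{prop}

\noindent\textbf{Proof}.
Put $\sigma:=\sum s_j=-\deg\LL$. Choose general subspaces $\Pi\subset\P^3\subset\P^n$ through the center of $\pi$. Let $Y_3$ and $\N_3$ be the restrictions of $Y$ and $\N$ to $\P^3$. Then $\W:=\pi_*\N_3$ is the restriction of $\V$ to a plane, and $\chi(\W(-1))=0$ by (a). Write $\pi_*\LL=\oplus\OO(e_j)$ with $e_1\ge\cdots\ge e_k$.

By (b), every non-zero $\phi$-stable subsheaf of $\pi_*\LL$ of rank less than $k$ has negative degree. If $e_j-e_{j+1}\ge2$, then the sum of the first $j$ summands is $\phi$-stable. Hence
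\begin{equation}\label{jump}
e_j-e_{j+1}\ge2\quad\mbox{implies}\quad e_1+\cdots+e_j<0.
\end{equation}

\textbf{Case I}. Assume that $e_1\le0$. Since (\ref{jump}) excludes $(0,0,0,-2)$, we have $e_j=-s_j$. Restriction to general lines shows that $H^0(\W(-1))=0$ and $H^2(\W(-1))=H^0(\W^*(-2))^*=0$. So $H^1(\W(-1))=0$. The restriction sequence to a general line shows that $H^1(\W(j-1))\to H^1(\W(j))$ is injective for $j\le-1$ and surjective for $j\ge0$. Hence $H^1_*(\W)=0$, and Theorem \ref{horrocks} gives the assertion.

\textbf{Case II}. Assume that $e_1\ge1$. We derive a contradiction. A non-zero section of $\LL(-1)$ generates the structure sheaf of a union of lines. If there are at most three lines, then this sheaf has non-negative Euler characteristic. So by (b) the section is non-zero on every component. It gives an inclusion $\OO_{Y\cap\Pi}\subset\LL(-1)$ of finite colength $c$, where $c=0$ if $k=3$ and $c=2-\sigma$ if $k=4$. Thus $e_j\ge2-j$ for all $j$. Together with $\sum e_j=-\sigma$ and (\ref{jump}), this leaves only
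$$
e=(1,0,-1),\quad(1,0,0,-1),\quad(1,0,-1,-1),\quad(1,0,-1,-2).
$$
In the second case $\N^\vee$ again satisfies (a) and (b), by (\ref{dual}), and has the same $e$. In the fourth case the same is true of $\N^\vee(-1)$, because $\LL\simeq\OO_{Y\cap\Pi}(1)\simeq\LL^\vee(-1)$. In these two cases we may replace $\N$ by this dual.

We claim that, after such a replacement, $H^0(\W(-1))\ne0$. Suppose not. Then $H^0(\W^*(-2))=0$. In the fourth case this is what we have just supposed for the dual, and in the others it follows from $e_k\ge-1$. So all cohomology of $\W(-1)$ vanishes. For every line $l$ we get
$$
H^0(\W|_l(-1))\simeq H^1(\W(-2)),\qquad H^0(\W|_l)\simeq H^0(\W).
$$
Hence on every line the non-negative part of $\W|_l$ is $\OO(1)\oplus\OO^a$, where $a=2$ in the second case and $a=1$ in the others. So the $a+2$ independent sections of $\W$ generate a subbundle $\W_0$ of rank $a+1$ which restricts to this part.

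If $a=2$, then $\W/\W_0\simeq\OO(-1)$. So $H^0(\W^*(-1))\ne0$, contrary to our supposition. If $a=1$, then $\W_0$ is a quotient of $\OO^3$ by $\OO(-1)$, i.e., $\W_0\simeq T_{\P^2}(-1)$. On each line $l$, the map $\W_0\to(\W/\W_0)(1)$ induced by $\phi$ kills the subbundle $T_l(-1)\simeq\OO(1)$, since all summands of the target have degree at most zero. These subbundles span every fiber of $\W_0$. So $\W_0$ is $\phi$-stable of rank two and degree one, which contradicts (b). The claim is proved.

Take a non-zero section of $\N_3(-1)$. By the above it is non-zero on every component of $Y_3$. Dualizing it, we identify $\I:=\mathcal{H}om(\N_3(-1),\OO_{Y_3})$ with the ideal sheaf of a subscheme $Z\subset Y_3$. Since $\I$ is Cohen--Macaulay, $Z$ is empty or a locally Cohen--Macaulay curve, and its degree is $c$. If $k=3$, then $\N_3(-1)\simeq\OO_{Y_3}$ has Euler characteristic one, a contradiction. If $k=4$, then $\omega_{Y_3}\simeq\OO_{Y_3}$, and Serre duality gives $\chi(\I)=\chi(\N_3(-1))=0$. So $\chi(\OO_Z)=\chi(\OO_{Y_3})=2$. This excludes $c\le1$. Hence $c=2$, $\sigma=0$ and $n\ge4$.

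Now $Z$ has degree two and $\chi(\OO_Z)=2$. So it is not a plane curve. It is two skew lines or a double line, and $\OO_Z$ is an extension of the structure sheaves of two lines. Thus $H^1(\OO_Z)=0$ and $H^0(\OO_{\P^3}(1))\simeq H^0(\OO_Z(1))$, so the ideal sheaf of $Z$ in $\P^3$ is $2$-regular. Therefore
$$
H^1(\N_3(-1-j))^*\simeq H^1(\I(j))=0\qquad(j\ge1).
$$
Let $\N_4$ be the restriction of $\N$ to a general $\P^4\supset\P^3$. Then $H^1(\N_4(j))=0$ for $j\ll0$, and $H^1(\N_4(j-1))\to H^1(\N_4(j))$ is surjective for $j\le-2$. So $H^1(\N_4(-2))=0$, and our section lifts to $\N_4(-1)$. The same construction gives a locally Cohen--Macaulay surface $Z_4\subset\P^4$ of degree two with $Z_4\cap\P^3=Z$.

But such a surface lies in a hyperplane. This is clear if it is integral. If it is a union of two planes, then they meet in a line by the Cohen--Macaulay property. If it is a double structure on a plane $\Lambda$, then $\I_\Lambda/\I_{Z_4}$ is a line bundle on $\Lambda\simeq\P^2$ and a quotient of the conormal bundle $\OO_\Lambda(-1)^2$. So it is $\OO_\Lambda(-1)$, and a linear form vanishes on $Z_4$. Thus $Z$ is a plane curve, a contradiction. \owari
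\medskip

\noindent\textbf{Proof of Theorem \ref{four}}.
We use induction on $k$, and for fixed $k$ on the rank. The case $k=1$ follows from Theorem \ref{main}. If a free arrangement $\C$ lies strictly between $\B$ and $\A$, then we apply the induction hypothesis to $\B\subset\C$ and $\C\subset\A$, in the appropriate order. So we may assume that $\B\subset\A$ is a gap and that $\A$ and $\A'$ are essential. By induction on the rank, $\A'$ and $\B'$ are locally free. Proposition \ref{gap} gives $k\ge3$.

Let us list the possible degrees $(a;b)$, normalized so that $a_{\nu-1}=0$. If $\nu=2$, then the inequalities (\ref{nu2}) hold with $m=k$, so $k=4$ and they are all equalities. If $\nu\ge3$, then at most one difference $b_j-a_j$ exceeds one, and we use Proposition \ref{gap} (2). The result is as follows, where $h(M)=(1-t)\sum t^{s_j}$ in the same normalization.
$$
\begin{array}{c|c|c|c}
k&a&b&s\\\hline
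3&(0,0,0)&(1,1,1)&(0,0,0)\\
4&(0,0,0,0)&(1,1,1,1)&(0,0,0,0)\\
4&(0,0,0)&(1,1,2)&(0,0,0,1)\\
4&(0,0,1)&(1,2,2)&(0,0,1,1)\\
4&(0,0)&(2,2)&(0,0,1,1)\\
4&(-1,0,0)&(1,1,1)&(-1,0,0,0)
\end{array}
$$
Recall that $\nu\le n$. If $\ell=3$, then we are in the fifth row, and the conclusion is our assumption for $X=0$. So let $n\ge3$. In the second row we have $n\ge4$.

Let $\M'$ be the sheaf of the pair $\B'\subset\A'$. We twist it, and shift all the numbers $\beta$, according to the normalization. The numbers $\beta$ are the same for both pairs, and Proposition \ref{gap} gives $v_H\le-1$ and $u_H\ge1$. By Proposition \ref{hilb}, $\M'$ and $\M$ have the same Hilbert polynomial.

Let $\LL$ be the restriction of $\M'$ to a general plane $\Pi$. By Theorem \ref{B} and the remark after it, any maximal chain from $\B'$ to $\A'$ filters $\LL$ with quotients $\OO_{H\cap\Pi}(-\beta(\C,H))$, of degree $-\beta(\C,H)$. For a chain through $\A'\setminus T$, the sheaf $\LL_T$ is the term which comes from $D(\A'\setminus T)/D(\A')$. Using (\ref{beta}) we get
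$$
\deg\LL_{\{H\}}=-u_H,\qquad\deg\LL_{\{H,H'\}}\le1-u_H-u_{H'},\qquad\deg\LL_{\{H\}^c}=\deg\LL+v_H.
$$
In the first five rows $\deg\LL\le0$, so these numbers are negative. Hence Proposition \ref{split} applies to $\N=\M'$. In the last row $\deg\LL=1$, and (\ref{dual}) gives
$$
\deg(\LL^\vee)_{\{H\}}=v_H,\qquad\deg(\LL^\vee)_{\{H,H'\}}\le v_H+v_{H'}+1,\qquad\deg(\LL^\vee)_{\{H\}^c}=-u_H-1.
$$
Hence Proposition \ref{split} applies to $\N=(\M')^\vee$, with $s=(0,0,0,1)$.

In every case $\pi_*\M'\simeq\oplus\OO(-s_j)$ for the $s$ in the table. So $H^i_*(\M')=0$ for $0<i<n-1$. Undoing the twist, we also get $h(H^0_*(\M'))=h(M)=p(\B')-p(\A')$. Proposition \ref{crit} completes the proof. \owari
\medskip

\noindent\textbf{Proof of Corollary \ref{terao}}.
Let $\A_0\subset\cdots\subset\A_m=\A$ be a chain as in the definition, let $L(\A')\simeq L(\A)$, and let $\A'_i\subset\A'$ correspond to $\A_i$. Assume that $\A'_{i-1}$ is free. The pair $\A'_{i-1}\subset\A'_i$ is numerically free because $\A_{i-1}\subset\A_i$ is. Every localization of $\A'_i$ has the lattice of a free arrangement, namely of the corresponding localization of $\A_i$. So those of small rank are free by assumption. Hence $\A'_i$ is free by Theorem \ref{main}, or by Theorem \ref{four} if $k=4$. \owari
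\medskip

Let us describe the obstruction which Theorem \ref{four} leaves in rank three.

\begin{prop}\label{rank3}
Let $\ell=3$, let $\B\subset\A$ be a gap of distance four, and let $\B'\subset\A'$ be an isomorphic pair with $\B'$ free. Assume that no three lines of $\HH':=\A'\setminus\B'$ are concurrent. For $H\in\HH'$, let $P_H$ be a reduced form on $H$ defining those points of $(\A')^H$ which lie on no other line of $\HH'$. Then $\A'$ is not free if and only if the $P_H$ can be rescaled by non-zero constants so that $P_H+P_{H'}$ vanishes on $H\cap H'$ for all $H\ne H'$ in $\HH'$.
\end{prop}

\noindent\textbf{Proof}.
We are in the fifth row of the table. So $\exp(\B)=(1,d,d)$ for some $d$, and equality in (\ref{nu2}) gives $v_H=d-1$ and $u_H=d+2$. By (\ref{beta}), each point $H\cap H'$ lies on a line of $\B'$. Condition (b) of Proposition \ref{split} holds for $\LL:=\M'(d)$ by the computation in the proof of Theorem \ref{four}.

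If $\A'$ is free, then $D(\B')/D(\A')$ has depth two and is generated in degree $d$, so $H^0(\LL(-1))=0$. Conversely, if $H^0(\LL(-1))=0$, then (\ref{jump}) gives $\pi_*\LL\simeq\OO^2\oplus\OO(-1)^2$, and $\A'$ is free by Proposition \ref{crit}.

Since $\LL(-1)\subset\oplus_H\OO_H$, a non-zero section is a family of constants $(\lambda_H)$, all of them non-zero by (b). The inclusion is an equality away from the six points $H\cap H'$. Normalize $B_{\B',H}=Q(\B')/(P_HQ(\HH'\setminus\{H\}))$ on $H$. At $X=H\cap H'$ put $x=\alpha_H$, $y=\alpha_{H'}$ and $q=Q(\B'_X)$, and let $\alpha_K=\gamma x+\gamma'y$ for some $K\in\B'_X$. The stalk of $\M'$ at $X$ is generated by $\theta=(q/\alpha_K)(\gamma'\partial_x-\gamma\partial_y)$. We have $\theta(x)=q/y$ on $H$ and $\theta(y)=-q/x$ on $H'$. So the image of $\theta$ is $(P_H,-P_{H'})$ times a local unit. Hence $(\lambda_H)$ is a section if and only if $P_H/\lambda_H+P_{H'}/\lambda_{H'}$ vanishes at each of the six points. \owari

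\begin{example}\label{ziegler}
This is Ziegler's example \cite{Z}, seen as a jump of size four. Over $\mathbb{F}_3$ let $\B'$ be defined by $z(x^2-z^2)(y^2-z^2)$. It is free with exponents $(1,2,2)$. Let $\A'$ be obtained by adding
$$
z=x+y,\quad z=x-y,\quad z=-x+y,\quad z=-x-y.
$$
The complex arrangement $\A$ defined by $(x^3-y^3)(y^3-z^3)(z^3-x^3)$ has the same lattice and is free with exponents $(1,4,4)$. The subarrangement $\B$ corresponding to $\B'$ is supersolvable, hence free. But $\A'$ is not free, since $x^3\partial_x+y^3\partial_y+z^3\partial_z\in D(\A')$ has degree three and is not a multiple of $\theta_E$. So the assumptions on localizations in Theorems \ref{main} and \ref{four} are needed. By Theorem \ref{four} for $k\le3$, the pair $\B\subset\A$ is a gap. The forms in Proposition \ref{rank3} are $x-y$, $-x-y$, $x+y$ and $-x+y$.
\end{example}

\begin{example}
Let $m\ge4$, let $\B$ consist of the hyperplanes $x_i=x_{i+1}$ for $1\le i<m$, and add $x_m=x_1$ to obtain $\A$. Then $\B$ and all proper localizations of $\A$ are defined by independent linear forms, so they are free. But $\A$ is not free, as $\chi(\A;t)=(t-1)^m+(-1)^m(t-1)$ has non-real roots. So, unlike (1), condition (2) of Theorem \ref{main} must be imposed in every rank, already for $k=1$.
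\end{example}

We close with an application over $\mathbb{C}$. It uses the computer-assisted theorem of Anghel and Stan (Corollary 1.2, \cite{AS}) that Terao's conjecture holds for arrangements of at most twenty lines in the complex projective plane. No other result in this article depends on that theorem.

\begin{cor}
Let $\A$ be a $4$-step free complex arrangement of any rank such that $|\A_X|\le20$ for all $X\in L(\A)$ of codimension three. Then every complex arrangement with the same intersection lattice is free.
\end{cor}

\noindent\textbf{Proof}.
For $k=4$, the proof of Corollary \ref{terao} uses Terao's conjecture only for rank three localizations of the $\A_i$. These have at most twenty hyperplanes. \owari

\end{document}
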